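\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Rare Higgs Fluctuations and Electroweak Vacuum Decay\\[2mm]
after Starobinsky Inflation}

\vskip .2in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In Starobinsky inflation, the non-minimal coupling $\xi$ of the Higgs to the Ricci scalar amplifies Higgs fluctuations during preheating and is therefore bounded from above. The existing bound, $\xi\lesssim1.6-1.7$, comes from lattice simulations, which test whether a typical region decays. We derive the bound that follows from demanding that no region in our past light cone decays. We combine an exact run-away solution of the nonlinear Higgs equation with the pair correlations of the produced quanta. At leading semiclassical order, the decay probability per region is then at least $e^{-B}$ with $B<8.25/(|\lambda|n_0)$, where $\lambda<0$ is the quartic coupling and $n_0$ is the occupation number of the long-wavelength modes. Evaluating $n_0$ in the model used for the lattice bound, we obtain $\xi\lesssim1.0$ for $\lambda=-0.01$, with a logarithmic dependence on $\lambda$.
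\end{abstract}

\section{Introduction}
\label{sec:intro}

For the measured values of the standard-model parameters, the Higgs quartic coupling $\lambda$ probably runs negative at about $10^{10}-10^{11}$ GeV \cite{Degrassi,Buttazzo}. Our vacuum is then metastable. Its present decay rate is negligible, but it also has to survive the early universe. A bubble of the true vacuum expands at nearly the speed of light, so a single bubble in our past light cone would be fatal \cite{Espinosa,Review}.

A positive coupling $\xi$ of the Higgs to the Ricci scalar protects the vacuum during inflation \cite{Espinosa,Herranen14}. The same coupling produces Higgs quanta when the curvature oscillates afterwards. For inflation in Einstein gravity, an early estimate compared the size of the Higgs fluctuations with the instability scale and found that $\xi\gtrsim1$ could be dangerous \cite{Herranen15}. Lattice simulations, which include the gradient energy and the nonlinear dynamics, placed the limit for such models at $\xi\lesssim5-10$ \cite{Ema,Figueroa}.

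The production is stronger in Starobinsky inflation \cite{Starobinsky}, where the Higgs mass squared contains a term linear in the inflaton. Li, Moroi, Nakayama and Yin \cite{Li} simulated this case and found $\xi\lesssim1.6-1.7$. To our knowledge this is the strongest upper bound derived for the model, and a threshold of this size is still in use \cite{Kasamaki}. Stability during inflation gives the lower bound $\xi\gtrsim0.1$ \cite{Mantziris}.

These two bounds answer different questions. The lower bound counts bubbles in the whole past light cone, while the upper bound asks whether one simulation box decays. Our past light cone contains more than $e^{170}$ such boxes, so fluctuations far too rare to be simulated can still destroy the vacuum. Kohri and Matsui \cite{Kohri} applied this counting in Einstein gravity, by comparing the Gaussian tail of the super-horizon field with the position of the barrier. The quanta produced in Starobinsky preheating are inside the horizon, however. For them a field value beyond the barrier does not imply decay, because gradients can disperse the fluctuation.

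In this paper, we bound the probability of a fluctuation that does run away under the nonlinear field equation. The fluctuation is a converging spherical wave. It is known that such waves can trigger the decay if they contain $O(4\pi/|\lambda|)$ quanta \cite{Strumia} (see also Ref.~\cite{Kuznetsov}). We calculate how often preheating supplies one, and find that the upper bound on $\xi$ is lowered to about $1.0$. No simulation is used; the numerical input consists of one-dimensional quadratures and products of $2\times2$ matrices.

Section \ref{sec:model} introduces the model and reduces the Higgs equation to a wave equation in flat space. Section \ref{sec:rare} bounds the decay probability in terms of the occupation numbers. These are evaluated in Section \ref{sec:production}, where we obtain the bound on $\xi$ and estimate the corrections to it. Section \ref{sec:conclusions} summarizes the result and its limitations.

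\section{Model}
\label{sec:model}

Here we fix the notation and collect the properties of the background that will be needed later.

\subsection{Lagrangian}

We use the model of Ref.~\cite{Li}. It contains a real Higgs field $h$, without gauge and Yukawa interactions except through the running of $\lambda$. The Jordan-frame action is
\begin{align}
S=\int d^4x\sqrt{-\hat g}\left[-\frac{M_{\rm Pl}^2}{2}\left(\hat R-\frac{\hat R^2}{6\mu^2}\right)
+\frac12\hat g^{\mu\nu}\partial_\mu h\,\partial_\nu h+\frac{\xi}{2}\hat Rh^2-\frac{\lambda}{4}h^4\right],
\end{align}
with $\mu\simeq3.1\times10^{13}$ GeV. From now on we set $\mu=1$ and write
\begin{align}
\kappa\equiv6\xi-1 .
\end{align}
Let $\phi$ be the Einstein-frame inflaton and $\chi=\sqrt{2/3}\,\phi/M_{\rm Pl}$. The canonical Higgs field $h_c=e^{-\chi/2}h$ has the quartic coupling $\lambda$ and the mass squared \cite{Li}
\begin{align}
m_{\rm eff}^2=\frac12(\ddot\chi+3H\dot\chi)-\frac14\dot\chi^2+3\xi(1-e^{-\chi}).
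\label{meff}
\end{align}
Inflaton exchange changes the quartic interaction by $O(\xi^2\mu^2/M_{\rm Pl}^2)$, which we neglect. The inflaton then acts as a homogeneous background.

The field values of interest are of order $10^{13}$ GeV, well above the instability scale. We treat $\lambda$ as a negative constant evaluated there. It is kept as a parameter, with the customary reference value $|\lambda|=0.01$ \cite{Ema,Enqvist}.

\subsection{Background evolution}

The background obeys $\ddot\chi+3H\dot\chi+e^{-\chi}(1-e^{-\chi})=0$ and $4H^2=\dot\chi^2+(1-e^{-\chi})^2$. We define a phase $\theta$ by
\begin{align}
1-e^{-\chi}=2Hc,\qquad \dot\chi=-2Hs,\qquad c\equiv\cos\theta,\quad s\equiv\sin\theta .
\end{align}
Then
\begin{align}
\dot H=-3H^2s^2,\qquad \dot\theta=1-Hc\,(2+3s).
\label{Htheta}
\end{align}
In terms of $T\equiv1/H$, the scale factor $a$ and the conformal time $\eta$, these equations read
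\begin{align}
\frac{d\ln a}{d\theta}=\frac{1}{T-c(2+3s)},\qquad
\frac{d\ln T}{d\ln a}=3s^2,\qquad
\frac{d\eta}{d\ln a}=\frac{T}{a}.
\label{background}
\end{align}
We take $a=1$ and $\eta=0$ at $\theta=\pi/2$, the first zero of $\phi$. Inflation ends when $-\dot H/H^2=1$, that is, at $\sin^2\theta_*=1/3$. On the inflationary attractor this happens at $\phi_*\simeq0.615M_{\rm Pl}$ \cite{Ellis}, so that $T_*\simeq4.14$.\footnote{The numerical initial values quoted in Ref.~\cite{Li} describe a somewhat earlier point on the trajectory.}

\subsection{Higgs equation in conformal time}
\label{sec:average}

Equation \eqref{meff} now becomes $m_{\rm eff}^2=\kappa Hc+H^2(2-3s^2)$. The second term equals $a''/a^3$, where a prime denotes $\partial/\partial\eta$. Hence $u\equiv ah_c$ satisfies
\begin{align}
u''-\nabla^2u+\kappa U(\eta)\,u=|\lambda|u^3,\qquad U\equiv a^2H\cos\theta .
\label{eom}
\end{align}

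To see how the oscillating term acts at late times, consider a linear mode of wave number $k$. With $\mathcal H\equiv aH$, Eq.~\eqref{Htheta} gives $(\mathcal Hs)'=U-2\mathcal H^2(s+c^2)$. The canonical variables
\begin{align}
q=\sqrt{\mathcal H}\,u,\qquad p=\frac{u'+\kappa\mathcal Hs\,u}{\sqrt{\mathcal H}}
\end{align}
therefore obey the exact equations
\begin{align}
\frac{dq}{d\ln a}&=p+\left(\frac{1-3s^2}{2}-\kappa s\right)q,\nonumber\\
\frac{dp}{d\ln a}&=-\left(\frac{1-3s^2}{2}-\kappa s\right)p-\left[\kappa^2s^2+2\kappa(s+c^2)+\frac{k^2}{\mathcal H^2}\right]q .
\label{qp}
\end{align}
One period of $\theta$ lasts $\Delta\ln a\simeq2\pi H$. For $\kappa H\ll1$ and $k\ll a$ we may average over it. The averaged variables satisfy $d\bar q/d\ln a=\bar p-\bar q/4$ and
\begin{align}
\frac{d^2\bar q}{d(\ln a)^2}+\left(\nu^2+\frac{k^2}{\mathcal H^2}\right)\bar q=0,\qquad
\nu^2\equiv\frac{\kappa^2}{2}+\kappa-\frac1{16}.
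\label{averaged}
\end{align}
Equivalently, $\kappa U$ in Eq.~\eqref{eom} is replaced by the residual mass squared
\begin{align}
m^2=\left(\frac{\kappa^2}{2}+\kappa\right)\mathcal H^2 .
\label{residual}
\end{align}
This decreases as $\eta^{-2}$. At a fixed comoving scale, Eq.~\eqref{eom} thus tends to the massless equation
\begin{align}
u''-\nabla^2u=|\lambda|u^3 .
\label{massless}
\end{align}

\section{Vacuum Decay by Rare Fluctuations}
\label{sec:rare}

We first exhibit an incoming wave that runs away under Eq.~\eqref{massless} and count its quanta. We then calculate the probability that preheating produces this wave, and compare it with the number of independent regions in our past.

\subsection{Run-away solution}

Choose a size $\rho$ and a focusing time $\eta_f$, and define
\begin{align}
v_\pm=\frac{\eta-\eta_f\pm r}{\rho},\qquad \tau=\arctan v_++\arctan v_- .
\end{align}
Equation \eqref{massless} is conformally invariant. Mapping flat space to the Einstein cylinder gives the well-known $O(4)$-symmetric solutions \cite{Castell,DFF}
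\begin{align}
u=\frac{2}{\sqrt{|\lambda|}\,\rho}\,\frac{f(\tau)}{\sqrt{(1+v_+^2)(1+v_-^2)}},\qquad
\frac{d^2f}{d\tau^2}+f=f^3 .
\label{solution}
\end{align}
We take
\begin{align}
f(\tau)=\coth\frac{\tau_b-\tau}{\sqrt2},\qquad \tau_b=\frac{3\pi}{4},
\end{align}
which is a solution because $df/d\tau=(f^2-1)/\sqrt2$.

The field is regular in the past. It diverges on the surface $\tau=\tau_b$, which is the hyperboloid $\eta=\eta_f+\rho+\sqrt{r^2+2\rho^2}$. This is a bubble that appears at $\eta\simeq\eta_f+2.4\rho$ and whose wall approaches the speed of light. A short time $\Delta$ before the divergence, the field is nearly uniform out to $r\sim\sqrt{\rho\Delta}\gg\Delta$, so gradients can no longer stop the roll. Since solutions depend continuously on their data, all sufficiently close incoming waves also reach this stage.

In the far past, the solution is a converging shell. Taking $r\to\infty$ at fixed $v_+$, we see that it approaches the free wave
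\begin{align}
u_{\rm in}=\frac{F(v_+)-F(v_-)}{\sqrt{|\lambda|}\,r},\qquad
F(v)=\frac{f(\arctan v-\pi/2)}{\sqrt{1+v^2}} .
\end{align}
We expand it in normalized $s$-wave modes:
\begin{align}
u_{\rm in}=\int_0^\infty dk\,\frac{\sin kr}{\sqrt2\,\pi r}\,\frac{z_ke^{-ik\eta}+{\rm c.c.}}{\sqrt{2k}},\qquad
z_k=-2i\rho\sqrt{\frac{k}{|\lambda|}}\,\tilde F(k\rho)\,e^{ik\eta_f},
\label{zk}
\end{align}
where $\tilde F(x)=\int dv\,e^{ixv}F(v)$. The number of incoming quanta is
\begin{align}
N=\int_0^\infty dk\,|z_k|^2=\frac{4}{|\lambda|}\int_0^\infty dx\,x\,|\tilde F(x)|^2 .
\end{align}

To bound $N$, write $F=F_0+F_1$ with $F_0=(1+v^2)^{-1/2}$, $F_1=\delta\cdot F_0$ and $\delta\equiv f-1$. In terms of $\tau=\arctan v-\pi/2\in(-\pi,0)$, we have $F_0=|\sin\tau|$, $dv=d\tau/\sin^2\tau$, and
\begin{align}
0<\delta\le\delta_0e^{\sqrt2\tau},\qquad
\delta_0\equiv\frac{2}{e^{\sqrt2\tau_b}-1}<0.0741,\qquad
\frac{d\delta}{d\tau}=\sqrt2\,\delta\left(1+\frac\delta2\right).
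\end{align}
There are three contributions to $|\lambda|N$. Since $\tilde F_0=2K_0(x)$, the term quadratic in $F_0$ is $16\int_0^\infty xK_0^2\,dx=8$. For the cross term we use
\begin{align}
\int_0^\infty dx\,xK_0(x)\cos xv=\frac1{1+v^2}-\frac{v\,{\rm arsinh}\,v}{(1+v^2)^{3/2}}\le\frac{1}{(1+v^2)^2},
\end{align}
where the inequality follows from $|{\rm arsinh}\,v|\ge|v|/\sqrt{1+v^2}$. As $F_1>0$, the cross term is at most
\begin{align}
16\int\frac{F_1\,dv}{(1+v^2)^2}=16\int_{-\pi}^0\delta\,|\sin\tau|^3d\tau
\le16\,\delta_0\,\frac{6(1+e^{-\sqrt2\pi})}{33}<2.95\,\delta_0 .
\end{align}
By the Cauchy--Schwarz inequality, the term quadratic in $F_1$ is at most $4\pi\|F_1\|\,\|dF_1/dv\|$, with $L^2$ norms. Here
\begin{align}
\|F_1\|^2=\int_{-\pi}^0\delta^2d\tau\le\frac{\delta_0^2}{2\sqrt2},\qquad
\left\|\frac{dF_1}{dv}\right\|^2\le\int_{-\pi}^0\left[\delta^2+\left(\frac{d\delta}{d\tau}\right)^2\right]\sin^2\tau\,d\tau\le\frac{3.2\,\delta_0^2}{12\sqrt2},
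\end{align}
so this term is below $3.3\,\delta_0^2$. Adding the three, we find
\begin{align}
N<\frac{8.25}{|\lambda|}
\label{N}
\end{align}
for every $\rho$ and $\eta_f$.

\subsection{Probability of the run-away}

As long as the cubic term is negligible, the Higgs field is in a squeezed Gaussian state. Let $b_k$ annihilate the $s$-wave modes that have positive frequency at late times. Then
\begin{align}
\langle b_k^\dagger b_{k'}\rangle=n_k\,\delta(k-k'),\qquad
\langle b_kb_{k'}\rangle=\gamma_k\,\delta(k-k'),\qquad
|\gamma_k|^2=n_k(n_k+1),
\end{align}
where the last relation holds for any Bogoliubov transformation of the vacuum.

The quanta are created in pairs, so a converging shell is accompanied by a diverging partner. We use the partner to select the realizations that contain the wave \eqref{zk}. (Conditioning on a partner wave packet was used for inflationary perturbations in Ref.~\cite{Campo}.) Define the Hermitian operator\footnote{Since $\tilde F(x)$ decays exponentially, $z_k$ may be cut off at $k\rho\gg1$ without affecting the run-away. Thus $n_k\ne0$ is needed only for $k\lesssim1/\rho$.}
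\begin{align}
Y=\int_0^\infty dk\,(y_k^*b_k+y_kb_k^\dagger),\qquad y_k=\frac{z_k^*}{\gamma_k^*}.
\end{align}
It satisfies
\begin{align}
\tfrac12\langle\{b_k,Y\}\rangle&=z_k+\left(n_k+\tfrac12\right)y_k,\label{cov}\\
\langle Y^2\rangle&=2B+2\,{\rm Re}\int_0^\infty dk\,\frac{z_k^2}{\gamma_k},\label{var}
\end{align}
where
\begin{align}
B\equiv\int_0^\infty dk\,|z_k|^2\,w_k,\qquad w_k\equiv\frac{n_k+1/2}{n_k(n_k+1)}.
\label{B}
\end{align}

Now take $\eta_f$ large at fixed $\rho$. The last term of Eq.~\eqref{var} contains $e^{2ik\eta_f}$ and vanishes by the Riemann--Lebesgue lemma. So $Y$ is a Gaussian variable of variance $2B$.

Next, $y_k\propto e^{-ik\eta_f}$ describes a diverging shell at $r\simeq\eta_f+\eta$. At the intermediate time $\eta=\eta_f/2$, the operator $Y$ is therefore built from fields at $r\simeq3\eta_f/2$. The fate of the region around the focus depends only on the fields at $r\lesssim\eta_f/2$, and these commute with $Y$. The run-away probability can thus be written as
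\begin{align}
P=\int\frac{dY}{\sqrt{4\pi B}}\,e^{-Y^2/4B}\,P(\mbox{run-away}\,|\,Y),
\label{total}
\end{align}
without interference between different values of $Y$.

Conditioning a Gaussian state on the value of $Y$ leaves the fields that commute with $Y$ in a Gaussian state. Their covariance does not increase, and their mean is $Y/\langle Y^2\rangle$ times their symmetrized correlation with $Y$. At $Y=2B$, the mean field has the amplitudes \eqref{cov}. The second term there is the distant diverging shell, and the first is exactly $u_{\rm in}$. The mean field is of order $|\lambda|^{-1/2}$, while the fluctuations around it are of order $|\lambda|^0$. At leading order in $\lambda$ it therefore evolves classically and follows Eq.~\eqref{solution}. Hence $P(\mbox{run-away}\,|\,Y)\to1$ for $Y/2B$ in a neighborhood of unity.

It remains to check that the cubic term can be neglected on this rare configuration until $\eta_f/2$. During that time, which includes the particle production, both shells are at $r\gtrsim\eta_f/2$ and have $|\lambda|u^2\sim r^{-2}$. The cubic term changes a wave of frequency $1/\rho$ by the relative amount $\int d\eta\,\rho|\lambda|u^2\sim\rho/\eta_f$, which vanishes in our limit.

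Keeping only the neighborhood of $Y=2B$ in Eq.~\eqref{total}, we obtain
\begin{align}
P\gtrsim\frac{e^{-B}}{\sqrt{4\pi B}} .
\label{P}
\end{align}
The exponent is obtained at leading order in $\lambda$, as in a bounce calculation, and loop corrections to the prefactor are not included. Other decay channels can only increase $P$. Note also that we have not replaced the quantum state by a classical ensemble.

The size $\rho$ is still free. For large $\rho$ only small $k$ contribute to Eq.~\eqref{B}, and Eq.~\eqref{N} gives
\begin{align}
B<B_0\equiv\frac{8.25}{|\lambda|}\,\frac{n_0+1/2}{n_0(n_0+1)},\qquad n_0\equiv n_{k\to0}.
\label{B0}
\end{align}
We will see in Section \ref{sec:corrections} that $\rho\simeq2$ is already large enough.

\subsection{Bubbles in the past light cone}

As in Ref.~\cite{Li}, let the scale $k_p=0.05\,{\rm Mpc}^{-1}$ leave the horizon $N_e=56$ $e$-folds before the end of inflation, when $H\simeq1/2$. Then $k_p=a_*e^{-N_e}/2$, with $a_*=0.725$ (see Table \ref{tab:background}). Our past light cone has the comoving radius
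\begin{align}
14\ {\rm Gpc}=700/k_p\simeq1.9\times10^3\,e^{N_e}.
\end{align}
We divide it into cubes of comoving edge $200$, each of which contains the causal past of an event with $\eta_f\lesssim90$. There are $e^{176}$ cubes, and the prefactor in Eq.~\eqref{P} is about $e^{-4}$. The expected number of bubbles is therefore at least of order $e^{172-B_0}$. Our existence requires
\begin{align}
B_0\gtrsim170 .
\label{criterion}
\end{align}

\section{Higgs Production after Inflation}
\label{sec:production}

By Eqs.~\eqref{B0} and \eqref{criterion}, the bound on $\xi$ is determined by the linear equation $u''+\kappa Uu=0$. We now solve it.

\subsection{Occupation number}

We use the vacuum prescription of Ref.~\cite{Li} at the end of inflation:
\begin{align}
u_k=\frac{1}{\sqrt{2\omega_*}},\qquad u_k'=-i\omega_*u_k,\qquad
\omega_*^2=k^2+a_*^2m_{{\rm eff},*}^2=k^2+0.1037\,\kappa+0.0307 .
\end{align}
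This is a good approximation to the adiabatic vacuum, because $U$ is almost stationary at $\theta_*$; for $\xi=1$ and $k=0$, one has $|\omega'|/\omega^2\simeq0.03$.

At late times, Eq.~\eqref{averaged} with $k=0$ conserves
\begin{align}
I=\nu\bar q^2+\frac1\nu\left(\bar p-\frac{\bar q}{4}\right)^2,
\end{align}
which is twice the action variable. For small nonzero $k$, the term $k^2/\mathcal H^2\propto a$ eventually dominates. Equation \eqref{averaged} is solved by Bessel functions of order $2i\nu$ and argument $2k/\mathcal H$, so this transition mixes positive and negative frequencies only with the amplitude $e^{-2\pi\nu}$. This is below $10^{-10}$ for $\xi\ge0.9$, and so $\langle I\rangle=2n_0+1$. Let $I_1$ and $I_2$ be the values of $I$ for the real solutions starting from $(u,u')=(1,0)$ and $(0,1)$ at $\theta_*$. Then
\begin{align}
4n_0+2=\frac{I_1}{\omega_*}+\omega_*I_2 .
\label{n0}
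\end{align}

To evaluate $I$ at a finite time, we integrate the oscillating coefficients in Eq.~\eqref{qp} once, using $d\ln a\simeq H\,d\theta$. The terms proportional to $\cos2\theta$ give $\sin2\theta$, which vanishes when $\theta$ is a multiple of $\pi$. At these points the terms proportional to $s$ give
\begin{align}
\bar q=e^{-\zeta}q,\qquad \bar p=e^{\zeta}p-2\zeta q,\qquad \zeta\equiv\kappa H\cos\theta .
\label{match}
\end{align}
This holds to first order in $H$, and the exponential form keeps the map canonical. We match at $\theta=5\pi$, where $H=0.035$.

Between $\theta_*$ and $5\pi$ the oscillations must be followed explicitly. The zeros of $U$ divide this range into six intervals. In each of them we replace $U$ by a rectangular pulse with the same area $\sigma_j=\int U\,d\eta=\int\cos\theta\,da$, the same centroid $\eta_j$ and the same variance $\ell_j^2/12$. Table \ref{tab:background} lists these parameters. They follow from Eq.~\eqref{background} by Simpson's rule, with six steps in the first interval and steps of $\pi/12$ afterwards.

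\begin{table}[t]
\centering
\begin{tabular}{c|ccc|ccc}
$\theta$ & $T$ & $a$ & $\eta$ & $\sigma_j$ & $\eta_j$ & $\ell_j$\\ \hline
$\theta_*$ & $4.138$ & $0.725$ & $-2.003$ & & & \\
$\pi/2$  & $7.574$ & $1$     & $0$     & $0.1515$  & $-1.219$ & $1.732$\\
$3\pi/2$ & $11.93$ & $1.339$ & $2.406$ & $-0.2100$ & $1.253$  & $1.783$\\
$5\pi/2$ & $16.95$ & $1.706$ & $4.695$ & $0.2396$  & $3.597$  & $1.745$\\
$7\pi/2$ & $21.47$ & $1.991$ & $6.295$ & $-0.1788$ & $5.513$  & $1.195$\\
$9\pi/2$ & $26.36$ & $2.289$ & $7.851$ & $0.1924$  & $7.090$  & $1.181$\\
$5\pi$   & $28.58$ & $2.412$ & $8.471$ & $-0.0769$ & $8.250$  & $0.510$
\end{tabular}
\caption{The background, and the parameters of the pulse for the interval that ends at the given $\theta$. At later times $H\simeq0.131\,a^{-3/2}$ and $\mathcal H\simeq2/(\eta+15.2)$.}
\label{tab:background}
\end{table}

The vector $(u,u')$ is then propagated by a product of the matrices
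\begin{align}
\begin{pmatrix}\cos\omega\ell&\omega^{-1}\sin\omega\ell\\-\omega\sin\omega\ell&\cos\omega\ell\end{pmatrix}.
\end{align}
In a pulse, $\ell=\ell_j$ and $\omega^2=k^2+\kappa\sigma_j/\ell_j$. In a gap, $\ell$ is the length of the gap and $\omega=k$.\footnote{The first and last pulses extend slightly beyond the range. The outer gaps accordingly have the negative lengths $-0.082$ and $-0.034$.}

For example, take $\xi=1$ and $k=0$. The two real solutions arrive at $\theta=5\pi$ with $(u,u')=(2.03,\,0.50)$ and $(-6.79,\,-1.17)$. With $\mathcal H=0.0844$, $\zeta=-0.175$ and $\nu=4.176$, we find $I_1=2.56$ and $I_2=25.9$. Since $\omega_*=0.741$, Eq.~\eqref{n0} gives $n_0=5.2$. Table \ref{tab:n0} shows the results of the same calculation for other values of $\xi$.

\begin{table}[t]
\centering
\begin{tabular}{c|ccccccc}
$\xi$ & $0.9$ & $1.0$ & $1.1$ & $1.2$ & $1.4$ & $1.6$ & $1.7$\\ \hline
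$n_0$ & $3.1$ & $5.2$ & $8.9$ & $16$ & $59$ & $220$ & $410$\\
$|\lambda|B_0$ & $2.3$ & $1.47$ & $0.88$ & $0.50$ & $0.14$ & $0.04$ & $0.02$
\end{tabular}
\caption{The long-wavelength occupation number and the bound \eqref{B0} on the decay exponent.}
\label{tab:n0}
\end{table}

We have made two checks. First, for $\xi=0$ a constant $h$ solves the linear field equation, so $u=ae^{-\chi/2}$ is an exact solution. It runs from $(u,u')=(0.5640,\,0.1558)$ at $\theta_*$ to $(2.495,\,0.211)$ at $5\pi$. The product of matrices gives $(2.496,\,0.211)$, which tests both the table and the use of pulses.

Second, we can match at $\theta=4\pi$, where $(T,a,\eta)=(23.82,\,2.133,\,7.067)$ and the last pulse has $(\sigma_j,\eta_j,\ell_j)=(0.0910,\,6.790,\,0.640)$. This gives $n_0=5.7$ for $\xi=1$. We keep the smaller value from the later matching point, and assign an uncertainty of $15\,\%$ to $n_0$ near $\xi=1$. The matching is less accurate at the largest $\xi$, but there $B_0$ is far below the limit \eqref{criterion}.

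\subsection{Upper bound on the non-minimal coupling}

For $|\lambda|=0.01$, the condition \eqref{criterion} reads $|\lambda|B_0\gtrsim1.7$. Table \ref{tab:n0} shows that it fails at $\xi=1.0$, and by a rapidly growing margin for larger $\xi$, up to the range already excluded in Ref.~\cite{Li}. Interpolating $\ln B_0$ between the entries, we find
\begin{align}
\xi\lesssim0.97+0.19\,\ln\frac{0.01}{|\lambda|}
\qquad(0.003\lesssim|\lambda|\lesssim0.013).
\label{bound}
\end{align}
This is our main result. It gives $\xi\lesssim1.0$, $1.1$ and $1.2$ for $|\lambda|=0.01$, $0.005$ and $0.003$. The top quark mass and the strong coupling enter only through $\lambda$.

The table also provides a comparison with the lattice result. At $\xi=1.6-1.7$ and $|\lambda|=0.01$, we have $B_0\simeq2-4$. The exponential suppression thus disappears at about the coupling where a single simulation box was found to decay. The comparison is qualitative, since the two calculations refer to different times. The gain in Eq.~\eqref{bound} arises because the first bubble in our past light cone needs an occupation number about fifty times smaller.

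\subsection{Size of the corrections}
\label{sec:corrections}

Equation \eqref{B0} was derived for large $\rho$ and $\eta_f/\rho$. In practice these cannot be arbitrarily large, because the physical amplitude $u/a$ must stay above the instability scale. We therefore estimate the corrections for the finite values
\begin{align}
\xi=1,\qquad\rho=2,\qquad\eta_f=45 .
\end{align}
The focusing then occurs at $a\simeq16$ and $\mu t\simeq300$. The central field is $h_c\simeq2/(\sqrt{|\lambda|}\rho a)\simeq2\times10^{13}$ GeV, which is the scale assumed for $\lambda$. The small parameters used above are $\rho/\eta_f\simeq0.04$ and $\kappa H\simeq0.01$.

Let us first consider the finite wave numbers. An oscillating mass couples a mode to sidebands of frequency $a\pm k$, which enhances its response by $1/D$, where $D=1-4k^2/a^2$. In the matching we accordingly use $\zeta/D$ for $\zeta$, and $\kappa^2/(2D)+\kappa-1/16+k^2/\mathcal H^2$ for $\nu^2$. The same matrices then give
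\begin{align}
n_k\simeq5.2,\ 6.0,\ 9.3,\ 12,\ 9\qquad\mbox{for}\qquad k=0,\ 0.2,\ 0.4,\ 0.6,\ 0.8 .
\end{align}
Higher modes are produced when $a=2k$. The width $\kappa^2\mu^3/(192\pi M_{\rm Pl}^2)$ for inflaton decay into a real scalar gives $n_k=\pi\kappa^2H/2\simeq1.8\,k^{-3/2}$ before Bose enhancement, and we use this smaller value for $k>0.8$.

For $F\simeq F_0$, the fraction of quanta with $k\rho>x$ is $x^2[K_1^2(x)-K_0^2(x)]$. The ranges $k<0.2$, $0.2<k<0.4$ and $0.4<k<0.8$ thus contain $44\,\%$, $29\,\%$ and $21\,\%$ of them. Using the largest of the above values of $w_k$ in each range and integrating the tail, we get
\begin{align}
B/N\lesssim0.077+0.046+0.023+0.035\simeq0.18 .
\end{align}
This agrees with $w_0\simeq0.18$, so nothing is lost by taking $\rho=2$.

Next, the residual mass \eqref{residual} is $m^2\simeq0.02$ at $\eta_f$. At the focus the profile is close to $u=2\rho/[\sqrt{|\lambda|}(\rho^2+r^2)]$, whose energy is $\pi^2/(2|\lambda|\rho)$. The mass term adds $2\pi^2m^2\rho/|\lambda|$, a relative change of $4m^2\rho^2\simeq0.3$. We take this as the size of its effect on $B$.

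The ambient quanta act in the opposite direction. They have $\langle u^2\rangle=(2\pi^2)^{-1}\int_0^{a/2}kn_k\,dk\sim0.6$ and induce the mass squared $3\lambda\langle u^2\rangle\sim-0.02$, which favors the decay. At still later times this term can cause an instability by itself \cite{Ema,Enqvist,Figueroa}. We do not rely on it, because other interactions may reverse the sign of the induced mass.

By Eq.~\eqref{bound}, a change of $30\,\%$ in $B$ shifts the limit on $\xi$ by $0.05$. The uncertainty of $n_0$ shifts it by $0.03$, and lowering $N_e$ by four shifts it by less than $0.02$. We therefore estimate the uncertainty of Eq.~\eqref{bound} within the model to be about $0.1$.

\section{Conclusions and Discussion}
\label{sec:conclusions}

We have studied electroweak vacuum decay caused by rare Higgs fluctuations after Starobinsky inflation. A converging wave with fewer than $8.25/|\lambda|$ quanta suffices to form a bubble. At leading semiclassical order, the pair correlations generated by preheating supply such a wave with the probability \eqref{P}. Requiring that this has not happened in our past light cone lowers the upper bound on the non-minimal coupling from $1.6-1.7$ to about $1.0$ for $\lambda=-0.01$. Together with the lower bound of Ref.~\cite{Mantziris}, the remaining range is
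\begin{align}
0.1\lesssim\xi\lesssim1.0 .
\end{align}
The upper limit is a necessary condition. We have kept one family of decay configurations, and have not shown that smaller couplings are safe.

As in Ref.~\cite{Li}, gauge bosons and top quarks were not treated dynamically. The occupation numbers at our threshold are much smaller than those at the lattice threshold, but our bubbles form later than the interval $\mu t\le25$ used there. The effect of a positive plasma mass $m_{\rm pl}$ can be estimated as follows. The massive theory has a critical bubble of energy $19\,m_{\rm pl}/|\lambda|$ \cite{Kuznetsov}, which dissolves into at most $19/|\lambda|$ quanta, whatever the value of $m_{\rm pl}$. The time reverse of this process is an incoming wave at the threshold of run-away. If its momenta lie in the range where $n_k\gtrsim n_0$, the number $8.25$ in Eq.~\eqref{B0} is replaced by at most $19$. The limit on $\xi$ then rises by about $0.16$ and remains well below the lattice value. This last figure is only an estimate, and it does not include scattering in the plasma, which requires a separate study.

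\end{document}
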